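\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\title[The fundamental theorem on mixed-$\omega$-sheaves]
{A short proof of the fundamental theorem on mixed-$\omega$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's fundamental theorem on
mixed-$\omega$-sheaves, which extends a theorem of Nakayama to log
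canonical pairs. The proof is one descending induction, based on the
Ambro--Fujino vanishing theorem and Grothendieck duality. It uses no weak
positivity and no reflexive hulls, and it gives the theorem without the
double dual. We also recover Fujino's generic generation theorems, with a
better bound for nef and big divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fujita's freeness conjecture has several relative versions. One is due to
Popa and Schnell \cite{PS}. Another, in which the twist does not grow with
the power of the canonical sheaf, was proposed by Fujino. Its generic part
reads as follows.

\begin{conj}[{see \cite[Conjecture 1.5]{Fn2}}]\label{conj}
If $f\colon X\to Y$ is a surjective morphism of smooth projective varieties
and $N$ is an ample Cartier divisor on $Y$, then
$f_*\omega_{X/Y}^{\otimes k}\otimes\cO_Y(K_Y+lN)$ is generically generated
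whenever $k\geq 1$ and $l\geq \dim Y+1$.
\end{conj}

Following Nakayama \cite[Chapter V]{N}, Fujino approaches this problem by
looking for a subsheaf of full rank that satisfies a vanishing theorem. The
subsheaves he uses are of the following kind.

\begin{defn}[{\cite[Definition 5.3]{Fn2}}]\label{def-omega}
Consider surjective morphisms $V\xrightarrow{p}Z\xrightarrow{q}Y$ of normal
projective varieties with $V$ smooth, a simple normal crossing divisor $S$
on $V$, and a Cartier divisor $Q$ on $V$ that is $\Q$-linearly equivalent
to the pull-back of an ample divisor on $Z$. A direct summand of
$(q\circ p)_*\cO_V(K_V+S+Q)$ is a \emph{mixed-$\omega$-big-sheaf} on $Y$.
If $S=0$, it is a \emph{pure-$\omega$-big-sheaf}.
\end{defn}

Our purpose is to give a simple proof of the central result of \cite{Fn2}.

\begin{thm}[Fundamental theorem]\label{main}
Let $f\colon X\to Y$ be a surjective morphism of projective varieties, with
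$X$ normal and $Y$ smooth. Suppose given an effective $\R$-divisor $\Delta$
on $X$ with $K_X+\Delta$ $\R$-Cartier, a Cartier divisor $L$ on $X$ with
$f_*\cO_X(L)\neq0$, an $\R$-divisor $D$ on $Y$, and an integer $k\geq1$,
such that
\begin{itemize}
\item[(i)] over some nonempty open subset of $Y$, the pair $(X,\Delta)$ is
log canonical \textup{(}resp.~klt\textup{)}, and
\item[(ii)] there is a big $\R$-divisor $A$ on $Y$ for which
$L+f^*D-k(K_{X/Y}+\Delta)-f^*A$ is semi-ample.
\end{itemize}
Then some mixed-$\omega$-big-sheaf
\textup{(}resp.~pure-$\omega$-big-sheaf\textup{)} $\mathcal F$ admits a
generically isomorphic injection
\[
\mathcal F\hookrightarrow \cO_Y(K_Y+\lceil D\rceil)\otimes f_*\cO_X(L).
\]
\end{thm}

Composing with $f_*\cO_X(L)\hookrightarrow(f_*\cO_X(L))^{**}$ gives
\cite[Theorem 1.11]{Fn2}, that is, Theorem 9.3 and Remark 9.4 of that
paper. The klt case goes back to \cite[Chapter V, 3.35]{N}. Our method also
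gives the following result toward Conjecture \ref{conj}.

\begin{thm}\label{gen}
Let $f$, $\Delta$, $L$, and $k$ be as in Theorem \ref{main}, and put
$n=\dim Y$. Assume \textup{(i)} in its log canonical form, and assume in
place of \textup{(ii)} that $L-k(K_{X/Y}+\Delta)$ is semi-ample. Let $N$ be
a nef and big Cartier divisor on $Y$. Put $c=n$ if $|N|$ is free, and
$c=n(n+1)/2$ otherwise. Then, for all integers $l\geq c+1$ and $s\geq1$,
the sheaves
\[
f_*\cO_X(L)\otimes\cO_Y(K_Y+lN)
\quad\text{and}\quad
\Bigl(\bigotimes^s f_*\cO_X(L)\Bigr)^{**}\otimes\cO_Y(K_Y+lN)
\]
are generically generated.
\end{thm}

This contains \cite[Theorems 1.7, 1.8, and 1.9]{Fn2}, where the bound for
an arbitrary nef and big divisor is $n^2+\min\{2,k\}$. For smooth $X$,
$\Delta=0$, and ample $N$, the bound $n(n+1)/2+1$ is due to Iwai (see
\cite{I} and \cite[Theorem 1.6]{Fn2}). His analytic proof also controls the
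locus of generation, which we do not.

\medskip

The proof of the fundamental theorem in \cite{Fn2} starts from the weak
positivity of $f_*\cO(K_{X/Y}+S)$ and upgrades it to a bigness theorem by a
Kawamata cover of the base. It then establishes a weaker form of the
theorem by bootstrapping \cite[Lemma 9.1]{Fn2}, and repeats the
construction equivariantly over another Kawamata cover. Both passes involve
reflexive symmetric powers, corrections by exceptional divisors, and
several resolutions.

Popa--Schnell \cite{PS} and Dutta--Murayama \cite[Theorems D and E]{DM}
derive weak positivity directly from vanishing theorems, and their
arguments are the closest to ours. They bootstrap with pluricanonical
sheaves on fiber products and obtain statements about reflexive hulls. To
reach Theorem \ref{main} from there, one would still have to return to $X$,
correct by exceptional divisors, and carry out the construction a second
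time. Analytic proofs of positivity, such as \cite{PT} and the recent
\cite{FX}, rely on integrability conditions of klt type and do not
construct $\mathcal F$.

We describe our argument in the case where $X$ is smooth,
$L=kK_{X/Y}+f^*A$, and $L$ is free on the generic fiber. Fix a very ample
divisor $H$ on $Y$ and one large integer $s$. Suppose that $|sL+jf^*H|$ has
no base points on the generic fiber for some $j>0$. A general member
expresses $L$ as an adjoint divisor, so the vanishing theorem produces
sections on the $s$-fold fiber product. Restricting them to the diagonal,
we find that $|sL+(j-1)f^*H|$ has no base points on the generic fiber
either. We thus descend to $j=0$, where the adjoint expression of $L$ gives
the theorem. Duality provides the restriction to the diagonal over all of
$Y$, with no flatness assumption (Lemma \ref{diagonal}). This is why
reflexive hulls never arise, and why the induction can be run on linear
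systems on one fixed model of $X$.

Several of the ideas are borrowed. The fiber product trick and the
bootstrapping with the weight $(k-1)/k$ are Viehweg's \cite{V}. Their
combination with vanishing and regularity comes from Koll\'ar
\cite[\S3]{Ko1} and from \cite{PS}. The resolution and the rounding in
Steps \ref{st1} and \ref{st2} of Lemma \ref{key} follow
\cite[Theorem 1.7]{PS} and \cite[Lemma 9.1]{Fn2}. Lemma \ref{cover} is a
form of the usual covering trick \cite[\S3]{EV}, modeled on the description
of multiplier ideals by alterations in \cite{BST}. The use of the diagonal
is suggested by the subadditivity theorem \cite{DEL}. Our contribution is
Lemma \ref{diagonal} and the single induction that it makes possible.

\medskip

Section \ref{sec2} fixes terminology and states the results we quote.
Section \ref{sec3} contains two lemmas on adjoint divisors, and Section
\ref{sec4} proves Theorem \ref{main}. Section \ref{sec5}, which is not
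needed for that theorem, proves Theorem \ref{gen}. All varieties are
integral and defined over $\C$.

\section{Preliminaries}\label{sec2}

From now on $Y$ is a smooth projective variety of dimension $n$ with
generic point $\eta$, and $H$ is a fixed very ample divisor on $Y$. A
coherent sheaf on $Y$ is \emph{generically generated} if its global
sections span its stalk at $\eta$. For a surjective morphism $X\to Y$, we
write $X_\eta$ for the generic fiber. A divisor on $X$ is \emph{horizontal}
if all of its components dominate $Y$, and \emph{vertical} if none does. We
abbreviate ``simple normal crossing'' to snc.

\begin{defn}[Generic boundaries]
Let $f\colon X\to Y$ be a surjective morphism from a smooth projective
variety. An effective $\R$-divisor $\Gamma$ on $X$ is a \emph{generic
boundary} if, over some nonempty open subset of $Y$, it has snc support and
coefficients at most $1$. It is \emph{generically klt} if moreover its
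horizontal coefficients are less than $1$.
\end{defn}

\begin{rem}\label{bertini}
Both properties are preserved when we add an effective vertical
$\R$-divisor. By Bertini's theorem, they are also preserved when we add
$t\Lambda$, where $0\leq t<1$ and $\Lambda$ is a general member of a linear
system on $X$ with no base points on $X_\eta$.
\end{rem}

The only Hodge theoretic input is the following extension of Koll\'ar's
vanishing theorem.

\begin{thm}[{\cite[Theorem 3.2]{A}, \cite[Theorem 6.3]{Fn1}}]
\label{vanishing}
Let $g\colon V\to Y$ be a morphism from a smooth projective variety, and
let $\Gamma$ be an $\R$-divisor on $V$ with snc support and coefficients in
$[0,1]$. If $Q$ is a Cartier divisor with $Q\sim_\R K_V+\Gamma+g^*T$ for an
ample $\R$-divisor $T$ on $Y$, then $H^i(Y,g_*\cO_V(Q))=0$ for all $i>0$.
\end{thm}

Since $Y$ is smooth, every bounded complex $\mathcal K$ with coherent
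cohomology on $Y$ is perfect. Hence the operation
$\mathcal K^\vee=R\mathcal Hom(\mathcal K,\cO_Y)$ commutes with derived
tensor products of such complexes.

\begin{thm}[{Grothendieck duality, \cite[Chapter III, \S11]{H}}]
\label{duality}
Let $f\colon X\to Y$ be a morphism from a smooth projective variety of
dimension $n+d$. For every Cartier divisor $J$ on $X$,
\[
\bigl(Rf_*\cO_X(-J)\bigr)^\vee\simeq Rf_*\cO_X(K_{X/Y}+J)[d].
\]
\end{thm}

We also use three standard facts. Log resolutions can be chosen equivariant
under a finite group, and isomorphic over an open set where the data are
already snc \cite[Chapter 3]{Ko3}. The crepant pull-back of a log canonical
(resp.~klt) $\Q$-pair by a proper generically finite surjection from a
normal variety has coefficients $\leq1$ (resp.~$<1$)
\cite[Proposition 5.20]{KM}. Finally, a coherent sheaf $\mathcal G$ with
$H^i(Y,\mathcal G(-iH))=0$ for all $i>0$ is globally generated
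(Castelnuovo--Mumford regularity, \cite[\S1.8]{L}).

\section{Preliminary lemmas}\label{sec3}

The first lemma is essentially the case $k=1$ of Theorem \ref{main}.

\begin{lem}\label{cover}
Let $f\colon X\to Y$ be a surjective morphism from a smooth projective
variety, and let $M$ be a Cartier divisor on $X$ with
\[
M\sim_\R K_X+\Gamma+f^*T,
\]
where $\Gamma$ is a generic boundary and $T$ is a big $\R$-divisor on $Y$.
\begin{itemize}
\item[(1)] The sheaf $f_*\cO_X(M)$ contains a mixed-$\omega$-big-sheaf
$\mathcal F$ of the same rank. If $\Gamma$ is generically klt, we can take
$\mathcal F$ to be a pure-$\omega$-big-sheaf.
\item[(2)] The sheaf $f_*\cO_X(M)\otimes\cO_Y(nH)$ is generically
generated.
\end{itemize}
\end{lem}

\begin{proof}
By Kodaira's lemma, $T\sim_\R\frac1mH+E$ with $m$ a positive integer and
$E\geq0$. After adding $f^*E$ to $\Gamma$, we can write
\[
M-K_X-\Gamma-\tfrac1mf^*H=\sum_i r_i\Div(\varphi_i),
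\qquad r_i\in\R,\quad \varphi_i\in\C(X)^*.
\]
This is a finite system of linear equations over $\Q$ in the $r_i$ and the
irrational coefficients of $\Gamma$. Passing to a nearby rational solution
preserves our assumptions on $\Gamma$. So we may assume that $\Gamma$ is a
$\Q$-divisor and that the right-hand side is $\frac1r\Div(\varphi)$ for a
positive integer $r$.

Choose a finite Galois extension of $\C(X)$, with group $G$, that contains
$\varphi^{1/r}$ and $m$-th roots of local equations of $H$ on a finite open
cover of $Y$. Normalize $X$ in this field and take an equivariant log
resolution. We get a $G$-invariant morphism $\pi\colon V\to X$ from a
smooth projective variety such that
\[
\Gamma_V:=\pi^*\Gamma-\Ram_\pi
\]
has snc support. Here $\Ram_\pi=K_V-\pi^*K_X$ is the ramification divisor.
Let $V\xrightarrow{p}Z\xrightarrow{q}Y$ be the Stein factorization of
$g=f\circ\pi$. The chosen $m$-th roots are algebraic over $\C(Y)$, so they
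lie in $\C(Z)$. Therefore $\frac1mq^*H$ is an ample Cartier divisor. The
equality
\[
K_V+\Gamma_V+\tfrac1mg^*H=\pi^*M-\Div(\varphi^{1/r})
\]
now shows that $\Gamma_V$ has integer coefficients. Its horizontal
coefficients are at most $1$, and are at most $0$ if $\Gamma$ is
generically klt. Let $S$ be the sum of its horizontal components of
coefficient $1$, and put $R=S-\Gamma_V$. Then $R$ is $G$-invariant, its
horizontal part is effective, and
\[
\pi^*M+R\sim K_V+S+\tfrac1mg^*H.
\]
Consequently $\mathcal F:=\bigl(g_*\cO_V(\pi^*M+R)\bigr)^G$ is a direct
summand of
\begin{equation}\label{summand}
g_*\cO_V\bigl(K_V+S+\tfrac1mg^*H\bigr).
\end{equation}
It is thus a mixed-$\omega$-big-sheaf, and $S=0$ if $\Gamma$ is generically
klt.

The nonzero sections of $\mathcal F$ over an open set $U$ are the functions
$u\in\C(X)^*$ with $\pi^*(\Div u+M)+R\geq0$ over $U$. Let $C$ be a prime
divisor on $f^{-1}(U)$, with coefficient $\gamma\geq0$ in $\Gamma$. Let
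$C'$ be a prime divisor on $V$ that maps onto it, with ramification index
$e$. The coefficient of $C'$ in $R$ is either $0$ or $e-1-e\gamma$, so it
is less than $e$. The integer coefficient of $C$ in $\Div u+M$ is therefore
nonnegative. This proves $\mathcal F\subset f_*\cO_X(M)$. Equality holds on
any open set over which $R$ is effective, and (1) follows.

Theorem \ref{vanishing}, applied to the twists of \eqref{summand}, gives
$H^i(Y,\mathcal F(jH))=0$ for $i>0$ and $j\geq0$. By regularity,
$\mathcal F(nH)$ is globally generated. This proves (2).
\end{proof}

We turn to fiber products. Let $f\colon X\to Y$ be a surjective morphism
from a smooth projective variety of dimension $n+d$, and let $s\geq1$. Take
the reduced union of those components of the $s$-fold product
$X\times_Y\dots\times_YX$ that dominate $Y$. Let $W$ be a projective
resolution of it that does not change the smooth generic fiber
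$X_\eta\times_\eta\dots\times_\eta X_\eta$. Denote the natural morphisms by
$h\colon W\to Y$ and $p_i\colon W\to X$. The scheme $W$ is a disjoint union
of smooth varieties of dimension $n+sd$, each mapped onto $X$ by every
$p_i$. Statements about varieties are applied to $W$ one component at a
time.

For a Cartier divisor $M$ and a generic boundary $\Gamma$ on $X$, put
\[
M_W=K_{W/Y}+\sum_{i=1}^sp_i^*(M-K_{X/Y}),
\qquad
\Gamma_W=\sum_{i=1}^sp_i^*\Gamma.
\]
Then $\Gamma_W$ is a generic boundary, because $X$ and all strata of
$\Supp\Gamma$ are smooth over a nonempty open subset of $Y$. For any
$\R$-divisor $T$ on $Y$,
\begin{equation}\label{product}
M\sim_\R K_{X/Y}+\Gamma+f^*T
\quad\Longrightarrow\quad
M_W\sim_\R K_W+\Gamma_W+h^*(sT-K_Y).
\end{equation}

\begin{lem}[Restriction to the diagonal]\label{diagonal}
There is a homomorphism
\[
\Phi\colon h_*\cO_W(M_W)\to f_*\cO_X(sM)
\]
whose image at $\eta$ is spanned by the products $u_1\cdots u_s$ with
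$u_i\in H^0(X_\eta,\cO_{X_\eta}(M))$.
\end{lem}

\begin{proof}
Tensor powers of complexes are derived. Put $J=M-K_{X/Y}$ and
$\mathcal K=Rf_*\cO_X(M)$. Pull-back by the $p_i$ and cup product give a
morphism
\[
\bigl(Rf_*\cO_X(-J)\bigr)^{\otimes s}\to
Rh_*\cO_W\Bigl(-\sum_ip_i^*J\Bigr).
\]
It is an isomorphism at $\eta$ by the K\"unneth formula over the field
$\C(Y)$. Dualize it and shift by $-sd$. By Theorem \ref{duality} for $f$
and for $h$, we get a morphism
\begin{equation}\label{alpha}
\alpha\colon Rh_*\cO_W(M_W)\to\mathcal K^{\otimes s},
\end{equation}
again an isomorphism at $\eta$. Compose $\alpha$ with the cup product
$\mathcal K^{\otimes s}\to Rf_*\cO_X(sM)$, and let $\Phi$ be the induced
map on $\mathcal H^0$. At $\eta$, the cup product in degree zero is the
multiplication map
$H^0(X_\eta,\cO_{X_\eta}(M))^{\otimes s}\to H^0(X_\eta,\cO_{X_\eta}(sM))$.
Hence $\Phi$ has the stated image.
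\end{proof}

\section{Fundamental theorem}\label{sec4}

The next lemma reduces an arbitrary $k$ to $k=1$. Theorem \ref{main} needs
only the case $l=0$.

\begin{lem}\label{key}
Let $f$, $\Delta$, $L$, and $k$ be as in Theorem \ref{main}, and assume
\textup{(i)}. Let $A$ be any $\R$-divisor on $Y$ such that
$L-k(K_{X/Y}+\Delta)-f^*A$ is semi-ample. Let $s\geq1$ and $l$ be integers
such that
\begin{equation}\label{bigness}
sA+lH-k\bigl(K_Y+(n+1)H\bigr)\quad\text{is big.}
\end{equation}
Then there exist a resolution $\mu\colon X'\to X$, a Cartier divisor $M$ on
$X'$, and a generic boundary $\Gamma$ on $X'$ such that, with
$f'=f\circ\mu$,
\[
f'_*\cO_{X'}(M)\simeq f_*\cO_X(L)
\quad\text{and}\quad
M\sim_\R K_{X'/Y}+\Gamma+f'^*\Bigl(\frac1kA-\frac{(k-1)l}{ks}H\Bigr).
\]
In the klt case, $\Gamma$ is generically klt.
\end{lem}

\begin{proof}
Put $\theta=(k-1)/k$.
\setcounter{step}{0}

\begin{step}[Resolution]\label{st1}
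Let $\mu\colon X'\to X$ be a log resolution of $(X,\Delta)$ and of the base
ideal of $f^*f_*\cO_X(L)\to\cO_X(L)$. Write
$K_{X'}+\Delta'=\mu^*(K_X+\Delta)$, and let $E$ be the round-up of
$\max\{-\Delta',0\}$. Maxima and minima of divisors are taken coefficient
by coefficient. The divisor $E$ is effective and $\mu$-exceptional, so
replacing $(X,\Delta,L)$ by $(X',\Delta'+E,\mu^*L+kE)$ preserves
$f_*\cO_X(L)$ and all hypotheses.

Now $X$ is smooth, and there is an effective horizontal divisor $B$ such
that $\Supp(\Delta+B)$ is snc and $P:=L-B$ has the following properties:
\[
f_*\cO_X(P)=f_*\cO_X(L),
\qquad
\cO_{X_\eta}(P)\ \text{is globally generated.}
\]
The semi-ample divisor $\frac1k(L-f^*A)-(K_{X/Y}+\Delta)$ is $\R$-linearly
equivalent to a combination of general members of free linear systems, with
coefficients in $(0,1)$. Adding this combination to $\Delta$, we may also
assume that
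\[
L\sim_\R k(K_{X/Y}+\Delta)+f^*A.
\]
The variety $X$ is not changed again.
\end{step}

\begin{step}[Rounding]\label{st2}
Put
\[
B_0=\min\{B,\lfloor\Delta+\theta B\rfloor\},\qquad
M=L-B_0,\qquad
\Gamma_0=\Delta+\theta B-B_0.
\]
Since $P\leq M\leq L$, we have $f_*\cO_X(M)=f_*\cO_X(L)$. From
$L=\frac1kL+\theta(P+B)$ we get
\begin{equation}\label{adjoint}
M\sim_\R K_{X/Y}+\Gamma_0+\theta P+\tfrac1kf^*A.
\end{equation}
The divisor $\Gamma_0$ is effective and has snc support. Consider a
horizontal prime divisor, with coefficient $\delta\leq1$ in $\Delta$ and
$b$ in $B$. Its coefficient in $\Gamma_0$ is either the fractional part of
$\delta+\theta b$ or $\delta-b/k$. Thus $\Gamma_0$ is a generic boundary,
and it is generically klt in the klt case.
\end{step}

\begin{step}[Descending induction]\label{st3}
Call an integer $j$ \emph{good} if $|sP+jf^*H|$ has no base points on
$X_\eta$. For such $j$, take a general member $\Lambda$ and put
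$\Gamma=\Gamma_0+\frac{\theta}{s}\Lambda$. By Remark \ref{bertini}, this is
a generic boundary, generically klt in the klt case. By \eqref{adjoint},
\begin{equation}\label{adjoint-j}
M\sim_\R K_{X/Y}+\Gamma+f^*\Bigl(\frac1kA-\frac{\theta j}{s}H\Bigr).
\end{equation}
So it suffices to prove that $l$ is good. All large integers are good,
because $f_*\cO_X(P)\otimes\cO_Y(aH)$ is globally generated for large $a$.
We assume that $j>l$ is good and show that $j-1$ is good.

Form the $s$-fold product $h\colon W\to Y$. By \eqref{adjoint-j} and
\eqref{product},
\[
M_W+(j-1-n)h^*H\sim_\R
K_W+\Gamma_W+h^*\Bigl(\frac{sA+jH}{k}-K_Y-(n+1)H\Bigr).
\]
The last divisor in parentheses is big by \eqref{bigness}. Lemma
\ref{cover} (2) shows that
\begin{equation}\label{generated}
h_*\cO_W(M_W)\otimes\cO_Y((j-1)H)
\end{equation}
is generically generated.

Now apply Lemma \ref{diagonal}. The image of $\Phi$ at $\eta$ is spanned by
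the products of $s$ elements of
$H^0(X_\eta,\cO_{X_\eta}(M))=H^0(X_\eta,\cO_{X_\eta}(P))$. These products
generate $\cO_{X_\eta}(sP)$. Since $M-P$ is effective and horizontal,
vanishing along $s(M-P)$ can be tested on $X_\eta$, and so $\Phi$ takes
values in $f_*\cO_X(sP)$. Therefore $\Phi$ sends the global sections of
\eqref{generated} to global sections of $\cO_X(sP+(j-1)f^*H)$ that have no
common zero on $X_\eta$. Hence $j-1$ is good. \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $L$ by $L+f^*\lceil D\rceil$, and $A$ by the big divisor
$A+\lceil D\rceil-D$. This reduces us to the case $D=0$. As $A$ is big,
\eqref{bigness} holds with $l=0$ and $s$ large. Lemma \ref{key} gives
\[
M+f'^*K_Y\sim_\R K_{X'}+\Gamma+f'^*\bigl(\tfrac1kA\bigr),
\]
where $f'_*\cO_{X'}(M+f'^*K_Y)\simeq\cO_Y(K_Y)\otimes f_*\cO_X(L)$. Lemma
\ref{cover} (1) now provides $\mathcal F$, in both the log canonical and
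the klt case.
\end{proof}

\section{Proof of Theorem \ref{gen}}\label{sec5}

We may assume $n\geq1$. Let $N$ and $c$ be as in Theorem \ref{gen}. We need
a version of Lemma \ref{cover} (2) with $cN$ in place of $nH$. For this we
quote the Angehrn--Siu construction \cite{AS} in Koll\'ar's form.

\begin{thm}[{\cite[Theorem 6.4]{Ko2}; see also \cite[\S10.4]{L}}]\label{AS}
Let $y\in Y$ be a closed point, and let $N'$ be an ample $\Q$-divisor such
that
\[
(N')^{\dim Z}\cdot Z>\bigl(n(n+1)/2\bigr)^{\dim Z}
\]
for every subvariety $Z\ni y$ of positive dimension. Then there is an
effective $\Q$-divisor $\Theta\equiv N'$ such that $y$ is an isolated point
of the non-klt locus of $(Y,\Theta)$.
\end{thm}

The following lemma is proved by the usual multiplier ideal argument.
Compare \cite{D} for klt pairs, and \cite[Theorem C]{DM} for a version with
Seshadri constants.

\begin{lem}\label{point}
Under the hypotheses of Lemma \ref{cover}, the sheaf
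$f_*\cO_X(M)\otimes\cO_Y(cN)$ is generically generated.
\end{lem}

\begin{proof}
With the notation of \eqref{summand}, put $Q=K_V+S+g^*(cN+\frac1mH)$ and
$\mathcal G=g_*\cO_V(Q)$. Since $\mathcal F(cN)$ is a direct summand of
$\mathcal G$, it is enough to show that $\mathcal G$ is globally generated
at one closed point. Let $U\subset Y$ be a nonempty open set over which $V$
and all strata of $S$ are smooth and all $R^ig_*\cO_V(Q)$ are locally free.
Over $U$, the formation of $\mathcal G$ commutes with base change. Let
$y\in U$ be a general point.
\setcounter{step}{0}

\begin{step}
We find an effective $\Q$-divisor $\Theta$ such that $cN+\frac1mH-\Theta$
is ample and $y$ is an isolated point of the non-klt locus of $(Y,\Theta)$.

If $|N|$ is free, it defines a generically finite morphism. So $y$ is an
isolated base point of the system of members of $|N|$ through $y$. Let
$\Theta$ be $\frac{n}{n+1}$ times the sum of $n+1$ general such members. It
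has multiplicity at least $n$ at $y$, and by Bertini's theorem $(Y,\Theta)$
is klt in a punctured neighborhood of $y$.

Otherwise, write $N$ as the sum of an ample and an effective $\Q$-divisor,
and take $y$ outside the latter. Then $N|_Z$ is nef and big for every
subvariety $Z\ni y$, so $N^{\dim Z}\cdot Z\geq1$. Theorem \ref{AS} applies
to $N'=cN+\frac1{2m}H$.
\end{step}

\begin{step}
Let $\sigma\colon Y'\to Y$ be a log resolution of $\Theta$, and write
$K_{Y'}+\Theta'=\sigma^*(K_Y+\Theta)$. The multiplier ideal
$\mathcal J=\sigma_*\cO_{Y'}(-\lfloor\Theta'\rfloor)$ has an isolated zero
at $y$. Over $U$, the product $V\times_YY'$ is smooth, and the pull-backs
of $S$ and $\Supp\Theta'$ form an snc divisor. Extend it to a birational
morphism $\nu\colon V'\to V$ from a smooth projective variety such that
\[
K_{V'}+S'+\Xi=\nu^*(K_V+S+g^*\Theta),
\]
where $S'$ is the strict transform of $S$ and $S'\cup\Supp\Xi$ is snc. Over
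$U$, the divisor $\Xi$ is the pull-back of $\Theta'$ by a smooth morphism.
In particular, $\Xi$ is vertical, while $S'$ is horizontal. Since
\[
\nu^*Q-\lfloor\Xi\rfloor
=K_{V'}+S'+\{\Xi\}+\nu^*g^*\bigl(cN+\tfrac1mH-\Theta\bigr),
\]
Theorem \ref{vanishing} gives $H^1(Y,\mathcal G')=0$ for
$\mathcal G'=g_*\nu_*\cO_{V'}(\nu^*Q-\lfloor\Xi\rfloor)$.

The negative part of $\Xi$ is $\nu$-exceptional, so
$\mathcal G'\subset\mathcal G$. On $U$, base change and the projection
formula give
\[
\mathcal G'=\sigma_*\bigl(\sigma^*\mathcal G\otimes
\cO_{Y'}(-\lfloor\Theta'\rfloor)\bigr)=\mathcal J\mathcal G.
\]
Hence $\mathcal G/\mathcal G'$ has the skyscraper sheaf
$(\mathcal G/\mathcal J\mathcal G)_y$ as a direct summand. By the
vanishing, $H^0(Y,\mathcal G)$ surjects onto it, and therefore onto
$\mathcal G\otimes\C(y)$. \qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Fix $s\geq1$ and $l\geq c+1$. Choose an integer $a>0$ such that
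$aH-k(K_Y+(n+1)H)$ is big. Then choose an integer $t$ so large that
$N-s\varepsilon H$ is big, where $\varepsilon=(k-1)a/(kt)$. Apply Lemma
\ref{key} with $A=0$ and with $(t,a)$ in place of $(s,l)$. It gives
\[
M\sim_\R K_{X'/Y}+\Gamma-\varepsilon f'^*H,
\qquad
\mathcal E:=f'_*\cO_{X'}(M)\simeq f_*\cO_X(L).
\]
Let $h\colon W\to Y$ be the $s$-fold product formed from $X'$. By
\eqref{product},
\[
M_W+h^*\bigl(K_Y+(l-c)N\bigr)\sim_\R
K_W+\Gamma_W+h^*\bigl((l-c)N-s\varepsilon H\bigr).
\]
By Lemma \ref{point}, the sheaf $h_*\cO_W(M_W)\otimes\cO_Y(K_Y+lN)$ is
generically generated. For $s=1$ we can take $W=X'$, and this is the first
assertion.

For the second, it suffices to find a homomorphism
$h_*\cO_W(M_W)\to(\mathcal E^{\otimes s})^{**}$ that is an isomorphism at
$\eta$. Put $\mathcal K=Rf'_*\cO_{X'}(M)$. The natural morphism
$\mathcal E\to\mathcal K$ induces a map
$\mathcal E^{\otimes s}\to\mathcal H^0(\mathcal K^{\otimes s})$, which is
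an isomorphism at $\eta$. This map is split injective at every point of
codimension one, because a bounded complex over a discrete valuation ring
is the direct sum of its shifted cohomology modules. Its cokernel is
torsion, so it induces an isomorphism of double duals. Taking
$\mathcal H^0$ of \eqref{alpha}, we obtain the required map
\[
h_*\cO_W(M_W)\to\mathcal H^0(\mathcal K^{\otimes s})^{**}
\simeq(\mathcal E^{\otimes s})^{**}.\qedhere
\]
\end{proof}

\begin{rem}
The twist in Theorem \ref{gen} does not depend on $s$, so $f_*\cO_X(L)$ is
weakly positive. This recovers \cite[Theorem 11.7]{Fn2}. The twist does not
depend on $k$ or $L$ either. The first assertion of Theorem \ref{gen} thus
supplies the uniform generation used to prove the inequalities for
$\kappa_\sigma$ in \cite[Theorem 11.3]{Fn2}. There it is obtained by an
additional flattening argument \cite[Corollary 9.5 (1)]{Fn2}.
\end{rem}

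\begin{thebibliography}{DEL}

\bibitem[A]{A}
F.~Ambro, Quasi-log varieties,
Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[AS]{AS}
U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint
bundles, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BST]{BST}
M.~Blickle, K.~Schwede, K.~Tucker, $F$-singularities via alterations,
Amer. J. Math. \textbf{137} (2015), 61--109.

\bibitem[DEL]{DEL}
J.-P.~Demailly, L.~Ein, R.~Lazarsfeld, A subadditivity property of
multiplier ideals, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[D]{D}
Y.~Dutta, On the effective freeness of the direct images of pluricanonical
bundles, Ann. Inst. Fourier (Grenoble) \textbf{70} (2020), 1545--1561.

\bibitem[DM]{DM}
Y.~Dutta, T.~Murayama, Effective generation and twisted weak positivity of
direct images, Algebra Number Theory \textbf{13} (2019), 425--454.

\bibitem[EV]{EV}
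H.~Esnault, E.~Viehweg, \emph{Lectures on vanishing theorems},
DMV Seminar \textbf{20}, Birkh\"auser, 1992.

\bibitem[FX]{FX}
J.~Fu, Y.~Xiao, Positivity of relative pluricanonical direct images via
fixed-point metrics, preprint (2026), arXiv:2610.35590.

\bibitem[Fn1]{Fn1}
O.~Fujino, Fundamental theorems for the log minimal model program,
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Fn2]{Fn2}
O.~Fujino, On mixed-$\omega$-sheaves, arXiv:1908.00171. Numbering refers to
the version dated September 8, 2023.

\bibitem[H]{H}
R.~Hartshorne, \emph{Residues and duality},
Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[I]{I}
M.~Iwai, On the global generation of direct images of pluri-adjoint line
bundles, Math. Z. \textbf{294} (2020), 201--208.

\bibitem[Ko1]{Ko1}
J.~Koll\'ar, Higher direct images of dualizing sheaves. I,
Ann. of Math. (2) \textbf{123} (1986), 11--42.

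\bibitem[Ko2]{Ko2}
J.~Koll\'ar, Singularities of pairs, \emph{Algebraic geometry, Santa Cruz
1995}, 221--287, Proc. Sympos. Pure Math. \textbf{62}, Part 1,
Amer. Math. Soc., 1997.

\bibitem[Ko3]{Ko3}
J.~Koll\'ar, \emph{Lectures on resolution of singularities},
Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press, 2007.

\bibitem[KM]{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[L]{L}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry. I, II},
Ergeb. Math. Grenzgeb. (3) \textbf{48}, \textbf{49}, Springer, 2004.

\bibitem[N]{N}
N.~Nakayama, \emph{Zariski-decomposition and abundance},
MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[PT]{PT}
M.~P\u aun, S.~Takayama, Positivity of twisted relative pluricanonical
bundles and their direct images, J. Algebraic Geom. \textbf{27} (2018),
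211--272.

\bibitem[PS]{PS}
M.~Popa, C.~Schnell, On direct images of pluricanonical bundles,
Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[V]{V}
E.~Viehweg, Weak positivity and the additivity of the Kodaira dimension for
certain fibre spaces, \emph{Algebraic varieties and analytic varieties
(Tokyo, 1981)}, 329--353, Adv. Stud. Pure Math. \textbf{1},
North-Holland, 1983.

\end{thebibliography}
\end{document}
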